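\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ym}{\mathcal{YM}}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Uf}{U^{\mathrm{fin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Wh}{Wh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quasimodular evaluation of the Yang-Mills measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow world series for the Yang-Mills measure of a link over a closed surface is extended to every simple Lie algebra and summed in finite terms. Its value is a combination of quasimodular forms with rational functions as coefficients. The level and the weight are bounded independently of the link, and the bound on the weight is optimal when the genus exceeds half the number of positive roots. The behavior of the measure at the unit circle is deduced, and integrals of Wilson loops over the $SU(n)$-character variety are shown to lie in $\mathbb Q[\pi^2]$.
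\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a closed oriented surface of genus $g>1$. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} found a trace $\ym$ on the Kauffman bracket skein algebra of $F$ that deforms integration over the $SU(2)$-character variety. Frohman and Kania-Bartoszy\'nska \cite[Theorem 1]{FK} proved that for $|t|\ne1$ and $t=\pm1$ its value on a colored link is a state sum in Turaev's shadow world \cite{Tu}. The sum is infinite. For separating simple closed curves at $t=-1$ they summed it, and obtained polynomials in $\pi^2$.

We sum the series for every link, away from the unit circle, and for every simple Lie algebra $\g$. Let $p$ be the number of positive roots, let $q=e^{\pi i\tau}$ be the quantum parameter, which is a power of $t$, and put
\begin{equation}\label{kappa}
\kappa=\max\{(2g-2)p,\ (2g-1)(p-1)\}.
\end{equation}
Our main result, Theorem \ref{main}, says that for every colored link or graph $\Gamma$,
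\[
\ym(\Gamma)=\sum_j R_j(t^{1/N})\,f_j(\tau).
\]
The sum is finite, the $R_j$ are rational functions, and the $f_j$ are quasimodular forms of weight at most $\kappa$, whose level $N$ depends only on $\g$. For $\g=\mathfrak{sl}_n$ the value lies in $\mathbb Q(t)[E_2,E_4,E_6]$, where the $E_k$ are the Eisenstein series.

The empty link requires weight $(2g-2)p$. Hence $\kappa$ is optimal whenever $2g>p$, and in every genus for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. When $2g\le p$ we do not determine the optimal weight; our upper and lower bounds then differ by $p-2g+1$.

Earlier work goes in two directions. Frohman and Zhong \cite{FZ} constructed the measure for $SU(3)$ at positive real parameters. Roche and Szenes \cite{RS} studied traces for punctured surfaces and general groups, found their asymptotics for $SU(2)$, and suggested a connection with modular forms. State sums of higher rank appear in \cite{Wa} and, for undeformed Yang-Mills theory, in \cite{Le}.

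In the second direction, the measure of the empty link is a $q$-analog of Witten's zeta value. Beem, Singh and Razamat \cite{BSR} identified it with quasimodular forms in low rank by matching coefficients, and Milas and van Ittersum \cite{MI} proved its quasimodularity for the classical Lie algebras. Closed forms for particular line operators in low rank are given in \cite{GLPW}.

For the empty link the terms of the series are explicit. For $\mathfrak{sl}_2$ they become explicit once the crossings are resolved. In higher rank they are contractions of $6j$-symbols with multiplicities, and the central step of this paper is to describe them without evaluating those symbols. Theorem \ref{terms} shows that they are given by a single rational function on each stratum of a hyperplane arrangement, across all Weyl chambers, and gives the sharp bound $2g-1$ for the exponent of its denominator. The proof rests on theorems of Joseph and Letzter \cite{JL1,JL2} and on the dynamical Weyl group \cite{EV,KNV}. The summation then uses partial fractions in the manner of Szenes \cite{Sz}, Kronecker's theta identity \cite{Za}, and a version of the Brion--Lawrence device of discarding cones that contain a line. Related constant term arguments are in \cite{GM,MI}.

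Section \ref{skein} fixes notation, and Section \ref{state} derives the state sum. Section \ref{rational} analyzes its terms, and Section \ref{summing} sums them. Section \ref{limit} treats limits at the unit circle. We end with some integrals.

\section{The skein algebra of a surface}\label{skein}
\subsection{Preliminaries}

Let $\Phi$, $P$, $P_+$ and $W$ be the roots, weights, dominant weights and Weyl group of $\g$, and let $\rho$ be half the sum of the positive roots. Short roots have $(\alpha,\alpha)=2$. Let $D$ be the least positive integer with $D(P,P)\subset\mathbb Z$, and set
\[
q=t^D,\qquad Q=q^2,\qquad \K=\mathbb Q(t).
\]
The quantum group $U$ over $\K$ has generators $X_\alpha^\pm$, for $\alpha$ simple, and $K_\omega$, for $\omega\in P$, with
\[
\Delta X^+_\alpha=X^+_\alpha\otimes1+K_\alpha\otimes X^+_\alpha,\qquad
\Delta X^-_\alpha=X^-_\alpha\otimes K_{-\alpha}+1\otimes X^-_\alpha .
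\]
Its finite dimensional modules of type 1 form a semisimple ribbon category with simple objects $L_\lambda$, $\lambda\in P_+$. We write $V[\nu]$ for a weight space and $v_\lambda$ for a highest weight vector. Whenever $\lambda$ and $\mu$ occur together, $\mu=\lambda+\rho$. The quantum dimension of $L_\lambda$ is
\begin{equation}\label{dim}
d_\lambda=\prod_{\alpha>0}\frac{q^{(\mu,\alpha)}-q^{-(\mu,\alpha)}}{q^{(\rho,\alpha)}-q^{-(\rho,\alpha)}}.
\end{equation}

Let $\Omega$ be the set of $t\in\mathbb C^*$ with $|t|\neq1$ or $q=1$, and let $\mathcal R\subset\K$ be the principal ideal domain of functions with no pole in $\Omega$. Lusztig's integral forms define the category over $\mathcal R$. Its specializations at points of $\Omega$ are semisimple with the same multiplicities. Spaces of intertwiners are therefore kernels of matrices of constant rank, so they commute with specialization, and decompositions into the $L_\lambda$ hold over $\mathcal R$.

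A \emph{colored graph} in an oriented surface has a module $V_e$ on each oriented edge and an invariant $\phi_v\in V_1\otimes\dots\otimes V_k$ at each vertex. The $V_j$ correspond to the half-edges at $v$ in cyclic order, and $V_j$ is $V_e$ for an outgoing edge and $V_e^*$ for an incoming one. Labels are defined over $\mathcal R$, and every closed curve carries a vertex.

The skein module $\Sk$ is spanned by isotopy classes of colored graphs, modulo linearity in the labels and the following relation: the part of a graph inside a disk may be replaced by one vertex labeled with its evaluation. A diagram of a colored framed link is a colored graph whose crossings are labeled by the braiding. Superposition defines a product $*$. We obtain the skein algebra at $t\in\Omega$ by specialization.

The Kauffman bracket is the case $\g=\mathfrak{sl}_2$, $q=t^2$, with the ribbon structure changed by a sign on odd colors. This sign has no effect on any argument below.

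\subsection{The Yang-Mills series}

Remove a small disk about a base point of $F$ to get $F'$. By fusion, $\Sk(F')$ is spanned by \emph{bouquets}, that is, spines with one vertex and $2g$ loops colored by simple modules. The functional $\ym_{F'}$ takes the value $1$ on the empty graph and vanishes on bouquets with a nontrivial color. Let $\partial_\lambda$ be the boundary curve, suitably oriented and colored by $L_\lambda$. Following \cite{BFK}, we consider
\begin{equation}\label{series}
\ym(\Gamma)=\sum_{\lambda\in P_+}d_\lambda\,\ym_{F'}(\Gamma*\partial_\lambda).
\end{equation}

\section{A state sum for the measure of a colored graph}\label{state}

A \emph{state} $\sigma$ assigns a dominant weight $\lambda_f$ to each face $f$ of $\Gamma\subset F$. Suppose the corners at $v$ have colors $\lambda_0,\dots,\lambda_k=\lambda_0$. To the $j$th half-edge attach the space $\Hom(V_j\otimes L_{\lambda_j},L_{\lambda_{j-1}})$. The \emph{wheel} at $v$ is the multilinear form on these spaces given by the quantum trace
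\[
\Wh_v(a_1,\dots,a_k)=\tr_q\bigl(a_1(1\otimes a_2)\cdots(1\otimes a_k)(\phi_v\otimes1)\bigr).
\]
The two halves of an edge colored $V$ carry spaces $\Hom(V\otimes L_{\lambda'},L_\lambda)$ and $\Hom(V^*\otimes L_\lambda,L_{\lambda'})$. For $b$ in the second, put $\hat b(x)=\sum_kv_k\otimes b(v^k\otimes x)$, where $v_k$ and $v^k$ are dual bases. The pairing $\theta_e(a,b)=\tr_q(a\hat b)$ is perfect. If we choose bases with $a_i\hat b_j=\delta_{ij}$, its inverse is
\begin{equation}\label{theta}
\theta_e^{-1}=d_\lambda^{-1}\sum_ia_i\otimes b_i.
\end{equation}
The weight of the state is
\begin{equation}\label{weight}
\langle\Gamma|\sigma\rangle=\prod_fd_{\lambda_f}^{\chi(f)}\cdot\Bigl(\bigotimes_v\Wh_v\Bigr)\Bigl(\bigotimes_e\theta_e^{-1}\Bigr).
\end{equation}
For the Kauffman bracket, the wheel at a crossing is a tetrahedral coefficient times the gleam factors, and \eqref{weight} is the summand in \cite[Theorem 1]{FK}.

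Let $Z_\Gamma(\mu)$ be the sum of the weights of the states in which the face containing the base point has color $\lambda$. In a state of nonzero weight, adjacent colors differ by a weight of the module on the edge between them. So $Z_\Gamma(\mu)$ has a bounded number of nonzero terms.

\begin{theorem}\label{shadow}
For every simple $\g$, every $g>1$ and every $t\in\Omega$, the series \eqref{series} converges absolutely, and
\[
\ym(\Gamma)=\sum_\sigma\langle\Gamma|\sigma\rangle,
\]
where the states are grouped by the color of any one face. This defines a trace on $\Sk(F)$, invariant under orientation preserving diffeomorphisms and holomorphic in $t$ for $|t|\ne0,1$.
\end{theorem}

The proof has three parts: a local computation, an estimate for $q>0$, and a description of the terms that carries the estimate to complex $q$. The first is the usual shadow calculus \cite{Tu}.

\begin{lemma}\label{local}
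The number $Z_\Gamma(\mu)$ defines a trace on $\Sk(F')$, and it equals $d_\lambda\ym_{F'}(\Gamma*\partial_\lambda)$.
\end{lemma}
\begin{proof}
The following moves, made away from the base point, preserve $Z_\Gamma(\mu)$.

We may subdivide an edge, because the new wheel is $\theta_e$. We may add an isolated vertex labeled $1$, or a trivially colored edge, because the resulting factor $d_{\lambda_f}^{\pm1}$ cancels the change in Euler characteristic. We may contract an edge with distinct ends, because
\[
d_\lambda^{-1}\sum_i\tr_q(a_ix)\tr_q(x'\hat b_i)=\tr_q(x'x)
\]
for intertwiners $x\colon L_\lambda\to V\otimes L_{\lambda'}$ and $x'\colon V\otimes L_{\lambda'}\to L_\lambda$. Finally we may absorb a loop bounding a monogon into its vertex. The dimension of the monogon's color cancels the factor in \eqref{theta}, and summing over that color gives $\sum_{\lambda,i}\hat b_ia_i=1$.

Inside a disk, make the graph connected, contract a maximal tree, and absorb the loops, innermost first. This proves the skein relation.

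For $\lambda=0$ the resulting functional has the defining values of $\ym_{F'}$. Apply it to $\Gamma*\partial_\lambda$. The face outside $\partial_\lambda$ must have color $\lambda$, and its Euler characteristic has dropped by one. We obtain $d_\lambda^{-1}Z_\Gamma(\mu)$.

It remains to change crossings, and we may assume that the edge colors are simple. Let $c$ be the braiding, $J$ the double braiding of $V$ with $V'\otimes L$, and $J'$ that of $V$ with $L$. Then
\[
J\,(c_{V,V'}^{-1}\otimes1)=(c_{V',V}\otimes1)(1\otimes J').
\]
Double braidings act on simple summands by ratios of twist eigenvalues. Hence a crossing change multiplies the wheel by $(\vartheta_1\vartheta_3/\vartheta_2\vartheta_4)^{\pm1}$, where the $\vartheta_i$ are the twists of the four corner colors in cyclic order.

Now change all the crossings between $\Gamma$ and $\Gamma'$ in $\Gamma*\Gamma'$. The exponent at a corner depends only on whether the oriented boundary of the face passes there from $\Gamma$ to $\Gamma'$ or from $\Gamma'$ to $\Gamma$. Each face has equally many corners of the two kinds, so the weight of every state is unchanged.
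\end{proof}

\begin{lemma}\label{unitary}
If $q>0$, then $|\langle\Gamma|\sigma\rangle|\le C d_\lambda^{2-2g}$, where $\lambda$ is the color of the base face. The constant $C$ is independent of $\sigma$ and locally bounded in $t$, including where $q=1$.
\end{lemma}
\begin{proof}
For $q>0$ the modules are unitary for the compact real form, compatibly with tensor products. In \eqref{theta} take the $\hat b_i=a_i^*$ to be isometries. There are at most $\dim V$ of them. If the basis $v_k$ is orthonormal, the operators $a_i(v_k\otimes\cdot)$ and $b_i(v^k\otimes\cdot)$ have norm at most $1$. Each wheel is then bounded by $d_{\lambda_0}$ times the sum of the absolute values of the coordinates of $\phi_v$. Orthonormal bases of the edge modules can be chosen continuously in $t$.

Across an edge colored $V$, the ratio of the quantum dimensions is at most $\dim_qV$. So all the $d_{\lambda_f}$ are comparable to $d_\lambda$. Their total exponent is $\sum_f\chi(f)-\#\{e\}+\#\{v\}=2-2g$.
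\end{proof}

To describe the terms, let $y^\omega$ be the function $\mu\mapsto Q^{(\mu,\omega)}$ on $P$. Over $\K$, the $y^\omega$ with $\omega\in P$ span a Laurent polynomial ring $\cO$, graded by $P/\mathbb Z\Phi$. Its part of degree zero, $\cO_0$, is the Laurent polynomial ring on the $y^\alpha$ with $\alpha$ simple. Put
\[
\ell_{\alpha,n}(\mu)=\tfrac{(\alpha,\alpha)}2\bigl((\mu,\alpha^\vee)-n\bigr),\qquad b_{\alpha,n}=1-Q^{\ell_{\alpha,n}}.
\]
For $\alpha>0$ and $n\in\mathbb Z$, the $b_{\alpha,n}$ are irreducible in $\cO_0$, and they are squarefree and pairwise coprime in $\cO$. The square of \eqref{dim} is a $W$-invariant element $d^2\in\cO_0$. Extend $Z_\Gamma$ to a $W$-invariant function on $P$ that vanishes at singular weights.

Fix $n_0\geq1$. Given a set $I$ of simple roots, with root subsystem $\Phi_I$, and integers $1\le c_\alpha\le n_0$ for $\alpha\in I$, let
\begin{align*}
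S&=\{\mu\in P:(\mu,\alpha^\vee)=c_\alpha\text{ for }\alpha\in I\},\\
S^\circ&=\{\mu\in S:|(\mu,\alpha^\vee)|>n_0\text{ for }\alpha\notin\Phi_I\}.
\end{align*}
Each $S^\circ$ is the set of weights in a stratum of the arrangement $(\mu,\alpha^\vee)=n$, $|n|\le n_0$, and every regular dominant weight lies in some $S^\circ$. So the distinct $W$-translates of these sets form a finite partition of the regular weights.

\begin{theorem}\label{terms}
Given $\Gamma$, let $n_0$ be large enough. For each $S$ there is $R_S\in\cO_0$ such that on the whole of $S^\circ$,
\begin{equation}\label{form}
Z_\Gamma=d^{2-2g}\,R_S\prod_{\alpha\in\Phi^+\setminus\Phi_I}\ \prod_{0<|n|\le n_0}b_{\alpha,n}^{\,1-2g}.
\end{equation}
\end{theorem}

We prove this in the next section, without using Theorem \ref{shadow}.

\begin{proof}[Proof of Theorem \ref{shadow}]
For $q>0$ we have
\begin{equation}\label{dominate}
d_\lambda\ge\dim L_\lambda\ge\prod_{\alpha\text{ simple}}(\mu,\alpha^\vee).
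\end{equation}
By Lemma \ref{unitary}, the sum over all states then converges absolutely. In particular it does not depend on the base point.

Let $|t|<1$. On the dominant part of $S^\circ$, each $b_{\alpha,n}$ in \eqref{form} has the form $1-Q^l$ with $l\geq1$, so it is bounded and bounded away from zero. There $R_S$ is a Laurent polynomial in the $y^\alpha$, for simple $\alpha\notin I$, and these variables run independently through sequences tending to $0$. At a transcendental $t\in(0,1)$ the polynomial is bounded, by Lemma \ref{unitary}. Hence it contains no negative powers.

It follows that
\begin{equation}\label{decay}
|Z_\Gamma(\mu)|\le C|Q|^{(2g-2)(\mu,\rho)}\qquad(\mu\text{ dominant})
\end{equation}
on compact subsets of $0<|t|<1$ that avoid the finitely many poles of the coefficients of the $R_S$. Since $Z_\Gamma(\mu)\in\mathcal R$, the maximum principle removes this exception. For $|t|>1$, use $1-Q^l=-Q^l(1-Q^{-l})$ and argue with $Q^{-1}$.

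The sum is therefore holomorphic off the unit circle, and by analytic continuation it is independent of the base point. The base point can be placed outside the disk of any skein relation, so Lemma \ref{local} gives a trace on $\Sk(F)$. Diffeomorphism invariance is visible in \eqref{weight}.
\end{proof}

\section{The terms of the series}\label{rational}

In this section we work over $\K$. The idea is to use intertwiners that act on all the $L_\lambda$ at once.

Let $\Uf$ be the subalgebra of $U$ on which the left adjoint action is locally finite. Its invariants form the center $\mathcal Z$. For a finite dimensional module $V$, let $M_V=\Hom_U(V,\Uf)$. An element $a\in M_V$ gives an intertwiner $v\otimes x\mapsto a(v)x$ from $V\otimes L$ to $L$, for every module $L$. We use three theorems of Joseph and Letzter \cite{JL1,JL2}; see also \cite[Chapters 7 and 8]{Jo}.

\begin{enumerate}
\item[(A)] $\Uf=\bigoplus_{\omega\in P_+}\ad(U)K_{-2\omega}$. The eigenvalue on $v_\lambda$, as a function of $\mu$, identifies $\mathcal Z$ with $\cO^W$.
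\item[(B)] $M_V$ is a free $\mathcal Z$-module of rank $\dim V[0]$. It has a basis $a_j$ each of whose members takes values in a single summand of (A).
\item[(C)] Let $h_V(\mu)$ be the square matrix whose $(i,j)$ entry is the eigenvalue of $a_j(v_i)$ on $v_\lambda$, where $v_i$ is a basis of $V[0]$. Its entries lie in $\cO$, and up to a unit
\[
\det h_V=\prod_{\alpha>0}\prod_{n\ge1}b_{\alpha,n}^{\dim V[n\alpha]}.
\]
\end{enumerate}

We record two consequences. First, the $K_{-2\omega}$ separate weights, and $\ad(X_\alpha^\pm)K_{-2\rho}$ is a nonzero multiple of $X_\alpha^\pm K_\nu$ for some $\nu$. So $\Uf$ maps onto $\End L_\lambda$. By complete reducibility, \emph{the $a_j$ span $\Hom(V\otimes L_\lambda,L_\lambda)$ for every $\lambda\in P_+$.}

Second, grade $U$ by $P/2\mathbb Z\Phi$, giving $X^+_\alpha,X_\alpha^-,K_\omega$ the degrees $0,\alpha,\omega$. The adjoint action preserves degrees, and the coproduct passes them to its second factor. Hence each column of $h_V$ is homogeneous for the grading of $\cO$, and these degrees add when values of the $a_j$ are multiplied. The action of $W$ preserves the grading of $\cO$.

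Choose $n_0$ with $V[n\alpha]=0$ for all roots $\alpha$ and all $n>n_0$. Put $\delta_\pm=\prod_{\alpha>0}\prod_{n=1}^{n_0}b_{\alpha,\pm n}$, and let $w_0$ be the longest element of $W$. The operators in the next lemma are those of the dynamical Weyl group \cite{EV}; compare \cite{KNV}.

\begin{lemma}\label{weyl}
For $w\in W$ we have $h_V(\mu)=A_w(\mu)h_V(w\mu)$, where $A_w$ is a product with one factor for each $\beta>0$ such that $w\beta<0$. In a suitable constant basis this factor is diagonal, with entries
\begin{equation}\label{entry}
u_k\prod_{n=1}^k\frac{b_{\beta,n}}{b_{\beta,-n}},\qquad 0\le k\le n_0,\quad u_k\in\K[y^{\pm\beta}]^\times,
\end{equation}
and exactly $\dim V[n\beta]$ of the entries have $k\ge n$. Moreover $\delta_+h_V^{-1}$ has entries in $\cO$.
\end{lemma}
\begin{proof}
Let $\alpha$ be simple, and let $U_\alpha$ be the corresponding quantum $\mathfrak{sl}_2$. Decompose $V$ under $U_\alpha$. Let $v\in V[0]$ lie in a simple summand $V'$ of dimension $2k+1$.

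Take $\lambda$ with $m=(\mu,\alpha^\vee)$ large, and let $M'=U_\alpha v_\lambda$ inside the Verma module of highest weight $\lambda$. By weights, every $a\in M_V$ restricts to a $U_\alpha$-map $V'\otimes M'\to M'$. The space of such maps is one dimensional, since $V'\otimes M'$ is a sum of Verma modules with distinct central characters, one of which is $M'$. So $a$ acts as a multiple of the generator that (B) provides for $U_\alpha$ and $V'$. By (C), the eigenvalue $\epsilon_k(\mu)$ of that generator is $\prod_{n=1}^kb_{\alpha,n}$ times a monomial in $y^{\pm\alpha/2}$.

The vector $(X_\alpha^-)^mv_\lambda\in M'$ is a highest weight vector for $U$, of weight $s_\alpha\mu-\rho$. Evaluating on it and on $v_\lambda$, we find that the row of $h_V(\mu)$ belonging to $v$ is $\epsilon_k(\mu)/\epsilon_k(s_\alpha\mu)$ times the same row of $h_V(s_\alpha\mu)$. The weights considered are Zariski dense, so this proves the claim for $w=s_\alpha$. Iterate along a reduced word to get the general case.

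By (C), the poles of $h_V(\mu)^{-1}$ lie on $\delta_+=0$, and those of $h_V(w_0\mu)^{-1}$ lie on $\delta_-=0$. The identity $h_V(\mu)^{-1}=h_V(w_0\mu)^{-1}A_{w_0}^{-1}$ shows that the former are simple.
\end{proof}

Let $a'_i$ be the basis of $M_{V^*}$ given by (B), and define
\[
B_{ij}=\sum_ka_j(v_k)\,a'_i(v^k)\in\mathcal Z=\cO^W,
\]
where $v_k,v^k$ are dual bases of $V,V^*$. For dominant $\lambda$, this is the Gram matrix of the pairing $d_\lambda^{-1}\theta_e$ on our two spanning families.

\begin{lemma}\label{gram}
There is a matrix $G$, invertible over $\cO_0$, such that
\[
B(\mu)=h_{V^*}(w_0\mu)^T\,G(\mu)\,h_V(\mu).
\]
\end{lemma}
\begin{proof}
The equation defines a matrix $G$ of rational functions of degree zero. We show first that it has no poles, and then that its determinant has no zeros.

Let $y$ be a point of $\operatorname{Spec}\cO$ over $\overline\K$, and let $L$ be a simple highest weight module with parameter $y$ and highest weight vector $v_y$. Suppose $h_V(y)$ kills a combination $a$ of the $a_j$. Then $a(V\otimes v_y)$ has no component along $v_y$. Since $V\otimes v_y$ generates $V\otimes L$ under the $X_\alpha^-$, the image of $a$ is a proper submodule of $L$, hence zero. Thus $\ker h_V(y)\subset\ker B(y)$.

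On $\delta_+=0$ the columns of $\delta_+h_V^{-1}$ lie in $\ker h_V$, so $B\delta_+h_V^{-1}$ vanishes there. As $\delta_+$ is squarefree, $Bh_V^{-1}$ has entries in $\cO$. The same argument for $V^*$, together with the $W$-invariance of $B$, shows that $h_{V^*}(w_0\mu)^{-T}B$ has entries in $\cO$. So both $\delta_-G$ and $\delta_+G$ have entries in $\cO$, and therefore $G$ does.

If $\lambda$ is dominant and $\delta_+(\mu)\ne0$, both spanning families are independent, by (C). Hence $\det B(\mu)\neq0$. Consider the rational matrix $\Pi=h_{V^*}B^{-T}h_V^T$. By (C), up to a unit,
\begin{equation}\label{detpi}
\det\Pi=\frac1{\det G}\prod_{\alpha>0}\prod_{n\ge1}\Bigl(\frac{b_{\alpha,n}}{b_{\alpha,-n}}\Bigr)^{\dim V[n\alpha]}.
\end{equation}
Let $\pi$ be the projection of $V\otimes L_\lambda$ onto its $L_\lambda$-isotypic part. In the notation of \eqref{theta}, $\pi=\sum_i\hat b_ia_i$. So at the weights just considered,
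\begin{equation}\label{top}
\pi(v\otimes v_\lambda)=\Pi v\otimes v_\lambda+\cdots\qquad(v\in V[0]),
\end{equation}
where the omitted terms have lower weight in the second factor.

The vector $v\otimes v_\lambda$ has components only in summands $L_{\lambda+\beta}$, where $\beta\geq0$ is a weight of $V$. Write $yQ^\beta$ for the translate of $y$ by $\beta$. Call a point $y_0$ \emph{maximal} if $y_0Q^\beta\notin Wy_0$ for every nonzero sum $\beta$ of positive roots. Every $W$-orbit contains a maximal point. The point given by a dominant $\lambda$ is maximal, because $|\mu+\beta|>|\mu|$.

If $y_0$ is maximal, choose $z_\beta\in\mathcal Z$ separating $y_0$ from $y_0Q^\beta$. Whenever the denominators are nonzero,
\[
\pi(v\otimes v_\lambda)=\prod_{\beta>0,\ V[\beta]\neq0}\frac{\Delta z_\beta-z_\beta(yQ^\beta)}{z_\beta(y)-z_\beta(yQ^\beta)}\;(v\otimes v_\lambda).
\]
The component of the numerator along $V[0]\otimes v_\lambda$ has coefficients in $\cO$. Hence $\Pi$ is regular at every maximal point, and \eqref{top} holds for \emph{every} dominant $\lambda$.

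By (C), the quotient $\det B/\det G$ is $W$-invariant up to units. So the zero set of $\det G$ is $W$-stable. Let $\alpha$ be simple, let $n\ge1$, and let $\lambda$ be dominant with $(\mu,\alpha^\vee)=n$. By Lemma \ref{weyl}, $h_V(\mu)$ has corank at least $\dim V[n\alpha]$. If $v\in\ker h_V(\mu)^T$, then every intertwiner to $L_\lambda$ kills $v\otimes v_\lambda$, and so $\Pi v=0$. Such weights are dense in the divisor $b_{\alpha,n}=0$ of $\operatorname{Spec}\cO_0$. Thus $\det\Pi$ vanishes on it to order at least $\dim V[n\alpha]$, and by \eqref{detpi}, $b_{\alpha,n}$ does not divide $\det G$. By $W$-stability, $\det G$ is coprime to $\delta_+\delta_-$.

If $\det G$ were not a unit, it would vanish at a point where $\delta_+\delta_-\neq0$, and we could take that point to be maximal. Then \eqref{detpi} would contradict the regularity of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{terms}]
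By Lemma \ref{local} we may assume that $\Gamma$ is a bouquet, with vertex label $\phi$. Take $n_0$ large enough for all its edge colors.

Let $V$ be one of them, and let $w_I$ be the longest element of the Weyl group of $\Phi_I$. The matrix $A_{w_I}$ involves only the roots of $\Phi_I^+$, which take constant positive values on $S$. By \eqref{entry}, it restricts on $S$ to a constant matrix $C$, possibly singular. Lemmas \ref{weyl} and \ref{gram} give
\[
B=h_{V^*}(w_0\mu)^T\,G\,C\,h_V(w_I\mu)\qquad\text{on }S.
\]
Choose a constant matrix $C^+$ with $CC^+C=C$, and set
\[
B^+=h_V(w_I\mu)^{-1}\,C^+\,G^{-1}\,h_{V^*}(w_0\mu)^{-T}.
\]
Let $\alpha$ range over $\Phi^+\setminus\Phi_I$, and let $1\le n\le n_0$. By Lemma \ref{weyl}, up to units on $S$, the first factor has denominator $\prod b_{\alpha,n}$ and the last has denominator $\prod b_{\alpha,-n}$. So $B^+$ has denominator $\delta_S=\prod b_{\alpha,n}b_{\alpha,-n}$, and $BB^+B=B$ on $S^\circ$.

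Take a point of $S^\circ$, in any chamber, and let $\lambda+\rho$ be its dominant conjugate. Since $B$ is $W$-invariant, its value at this point is the Gram matrix for $L_\lambda$. The relation $BB^+B=B$ then says that $\sum B^+_{ji}\,a_j\otimes a'_i$ acts on $L_\lambda$ as $d_\lambda\theta_e^{-1}$.

Assign basis elements to the $4g$ half-edges, apply them to $\phi$, and multiply the results in $U$. This gives a central element $T$, and the wheel equals $d_\lambda T$. Since $T$ is also $W$-invariant, on all of $S^\circ$ we have
\begin{equation}\label{contract}
d^{2g-2}Z_\Gamma=\text{the contraction of }T\text{ with }B_1^+,\dots,B_{2g}^+.
\end{equation}
This rational function has degree zero and denominator $\delta_S^{2g}$. We must remove one factor of $\delta_S$.

Let the first half-edge have color $V$, and write $\phi=\sum_kv_k\otimes\psi(v^k)$ with $\psi$ an intertwiner. Fix basis elements on the other $2g-1$ loops. Put $a'\in M_{V^*}$ on the second half of the first loop, apply these $4g-1$ maps to $\psi$, and multiply. The result is a new element $Xa'\in M_{V^*}$, and $X$ is $\mathcal Z$-linear.

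For each $\lambda$, the map $X$ descends to the quotient $\Hom(V^*\otimes L_\lambda,L_\lambda)$, and the contraction of $T$ with $B_1^+$ is the trace of the induced map. It is therefore a sum of some of the eigenvalues $\xi_i$ of the matrix of $X$. So on the Zariski dense set $S^\circ$ it is a root of the monic polynomial
\[
\prod_J\Bigl(x-\sum_{i\in J}\xi_i\Bigr)\in\mathcal Z[x],
\]
where $J$ runs over all sets of indices. The restriction of $\cO$ to $S$ is a Laurent polynomial ring, hence integrally closed. So this first contraction has no denominator, and \eqref{contract} has denominator $\delta_S^{2g-1}$.
\end{proof}

\begin{remark}
The exponent $2g-1$ cannot be lowered. For a loop around the base point colored by the adjoint module $V$, and for large $\lambda$, we have $Z_\Gamma=d_\lambda\sum_\nu\dim V[\nu]\,d_{\lambda+\nu}^{1-2g}$. If $\alpha$ is a long root, exactly one term has a pole along $b_{\alpha,2}=0$, and its order is $2g-1$.
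\end{remark}

\section{Summing the series}\label{summing}

Let $t=e^{\pi i\tau/D}$ with $\operatorname{Im}\tau>0$, so that $Q=e^{2\pi i\tau}$. The case $|t|>1$ is the same, with $Q^{-1}$ in place of $Q$. A quasimodular form of level $N$ is a polynomial in $E_2$, which has weight $2$, whose coefficients are holomorphic modular forms for the principal congruence subgroup of level $N$. We allow mixed weight.

\begin{theorem}\label{main}
There is an integer $N$, depending only on $\g$, with the following property. For every $g>1$ and every colored graph $\Gamma\subset F$,
\begin{equation}\label{closed}
\ym(\Gamma)=\sum_jR_j(t^{1/N})f_j(\tau),
\end{equation}
a finite sum in which the $R_j$ are rational functions and the $f_j$ are quasimodular forms of level $N$ and weight at most the number $\kappa$ of \eqref{kappa}.

If $\g=\mathfrak{sl}_n$, one can take $N=1$, $R_j\in\mathbb Q(t)$ and $f_j\in\mathbb Q[E_2,E_4,E_6]$.

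For every $\g$, the empty graph has no expression \eqref{closed} of weight less than $(2g-2)p$. Thus $\kappa$ is optimal if $2g>p$.
\end{theorem}

We first write the summand in elementary pieces, then simplify the pieces, and finally sum them.

For $l\in\mathbb Z$ and $m\geq1$, let $\varphi_m(l)=(1-Q^l)^{-m}$ if $l\ne0$, and let $\varphi_m(0)=0$. Let $\varphi_0$ be the characteristic function of $\{0\}$. A \emph{block} is a function on $P$ of the form
\[
y^\xi\prod_j\varphi_{m_j}(\ell_j),\qquad \ell_j(\mu)=(\mu,\gamma_j)+n_j,
\]
where $\xi,\gamma_j\in\mathbb Z\Phi$, $\gamma_j\ne0$ and $n_j\in\mathbb Z$. Its \emph{directions} are the $\gamma_j$, and its \emph{weight} is $\sum m_j$. Combinations of blocks have coefficients in $\K$. With $x=Q^l$ we have
\begin{gather}
(1-x)\varphi_m=\varphi_{m-1}\ \ (m\ge2),\quad (1-x)\varphi_1=1-\varphi_0,\quad(1-x)\varphi_0=0,\label{lower}\\
\varphi_m(l)=\Bigl(\frac{1-x^c}{1-x}\Bigr)^m\varphi_m(cl)\qquad(c\in\mathbb Z,\ c\neq0),\label{scale}
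\end{gather}
where the fraction is read as a Laurent polynomial.

Suppose some factors of a block satisfy $c_1\ell_1+\dots+c_s\ell_s=b$, with $b$ a constant and the $c_j$ nonzero integers. Put $x_j=Q^{\ell_j}$. If $b\neq0$, the unit $1-Q^b$ lies in the ideal generated by the $1-x_j$, and \eqref{lower} lowers the weight. Repeating this, we write the block as a combination of blocks that each lack one of these factors. No form $\ell_j$ is changed and no $m_j$ increases. We call this \emph{separating} the factors.

\begin{lemma}\label{blocks}
There is an exponentially decaying function on $P$ with sum $\ym(\Gamma)$ that is a combination of blocks of weight at most $\kappa$, each having distinct positive roots as its directions.
\end{lemma}
\begin{proof}
Put $k=2g-1$ and $j=\min(k,p)$, so that $\kappa=kp-j$. The function $Z_\Gamma/|W|$ has the required sum, and it decays exponentially by \eqref{decay}. By Theorem \ref{terms}, its part supported on $S^\circ$ is an element of $\cO_0$ times
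\[
\prod_{\alpha\in I}\varphi_0(\ell_{\alpha,c_\alpha})\prod_{\alpha\in\Phi^+\setminus\Phi_I}\ \prod_{|n|\le n_0}\varphi_k(\ell_{\alpha,n}).
\]
Translate by $W$, make the directions positive by \eqref{scale}, and separate parallel factors. We get blocks with at most one factor $\varphi_{m_\alpha}(\ell_{\alpha,n_\alpha})$ for each $\alpha>0$, and with $m_\alpha\le k$.

If a root is missing, or has $m_\alpha=0$, the weight is at most $k(p-1)\le\kappa$. Otherwise, the forms belonging to the simple roots vanish at a unique $\nu\in P$. If another form does not vanish at $\nu$, we can separate again and lose a root.

The remaining blocks are translates of functions
\[
u\prod_{\alpha>0}y^\alpha\varphi_k((\mu,\alpha)),\qquad u\in\cO_0.
\]
Write $u$ as a polynomial of degree less than $j$ in the $1-y^\alpha$, $\alpha$ simple, plus an element of the $j$th power of the ideal that they generate. Since $j\le k$, \eqref{lower} shows that the second part contributes blocks of weight at most $kp-j=\kappa$. The first part contributes functions
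\[
r=\prod_{\alpha>0}y^\alpha\varphi_{m_\alpha}((\mu,\alpha)),\qquad 1\le m_\alpha\le k,\quad\sum_\alpha(k-m_\alpha)<j.
\]
Each factor of $r$ is bounded, and it decays exponentially in $|(\mu,\alpha)|$ if $m_\alpha\ge2$. At most one $m_\alpha$ equals $1$, and none does in rank one. So the roots with $m_\alpha\ge2$ span, and $r$ decays exponentially.

We may therefore replace each translate of $r$ by the $W$-average $\bar r$ of $r$ without changing the sum. This average vanishes at singular weights. Elsewhere it is a $W$-invariant rational function with denominator $\prod(1-y^\alpha)^k$. The reflection $s_\alpha$ fixes the divisor $y^\alpha=1$ of $\operatorname{Spec}\cO_0$ pointwise, and it sends $1-y^\alpha$ to $-y^{-\alpha}(1-y^\alpha)$. So the order of $\bar r$ along this divisor is even. As $k$ is odd, $\bar r$ is a combination of blocks of weight $(k-1)p\le\kappa$.
\end{proof}

\begin{lemma}\label{independent}
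A block whose directions are distinct positive roots is a combination of blocks of no greater weight with linearly independent directions. These directions lie in a finite set depending only on $\g$. In type $A$ they are roots.
\end{lemma}
\begin{proof}
If the directions are dependent, choose a primitive integer relation with minimal support, say $c_1\ell_1+\dots+c_s\ell_s=b$. If $b\ne0$, separate. If $b=0$ and $m_1=\dots=m_s=0$, one factor is redundant.

Otherwise, say $m_1>0$. By \eqref{scale} we may replace $\ell_1$ by $c_1\ell_1$, so that $1-x_1$ lies in the ideal generated by $1-x_2,\dots,1-x_s$. Write $\varphi_{m_1}=(1-x_1)\varphi_{m_1+1}$, substitute for $1-x_1$, and apply \eqref{lower}. This lowers $m_2+\dots+m_s$ and does not raise the weight. Repeat until a factor disappears.

At most $p$ such eliminations are needed. Each rescales at most one direction, by an integer for which the current directions allow only finitely many values. In type $A$, minimal relations among roots have coefficients $\pm1$.
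\end{proof}

Individual blocks need not be summable, so we use generating functions. Fix $\tau$ away from the poles of the finitely many coefficients involved. Let $P^*$ be the lattice dual to $P$. For a function $f$ on $P$ of at most exponential growth, consider the formal series
\[
\hat f(u)=\sum_{\mu\in P}f(\mu)e^{2\pi i(\mu,u)}.
\]
Such series form a module over the integral domain of entire $P^*$-periodic functions. If $H\hat f=H'$ for two such functions with $H\ne0$, call $H'/H$ the \emph{meromorphic sum} of $f$. It is unique and linear in $f$.

Suppose $\hat f$ converges absolutely on an open set and extends meromorphically. The extension is a quotient of entire periodic functions, because $(\mathbb C^*)^{\operatorname{rank}\g}$ is Stein. Comparing Fourier coefficients shows that it is the meromorphic sum.

\begin{lemma}\label{kron}
A block of weight $m$ with independent directions has a meromorphic sum. On a generic rational line $u=\varepsilon u_0/2\pi i$, its constant term in $\varepsilon$ is a combination of powers of $Q^{\pm1/N}$ times quasimodular forms of level $N$ and weight at most $m$. Here $N$ depends only on the directions. If they form a basis of $P^*$, the constant term lies in $\mathbb Q[Q^{\pm1},E_2,E_4,E_6]$. If they do not span, it is zero.
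\end{lemma}
\begin{proof}
If the directions do not span, take $0\neq\nu\in P$ orthogonal to them. Then $1-Q^{(\nu,\xi)}e^{2\pi i(\nu,u)}$ annihilates $\hat f$, so the meromorphic sum is zero.

Otherwise they generate a sublattice $\Lambda\subset P^*$ of finite index $N$. Let $\gamma_j^*$ be the dual basis, and put $\Psi_m(v)=\sum_l\varphi_m(l)e^{2\pi ilv}$, which converges for $0<\operatorname{Im}v<\operatorname{Im}\tau$. Since $\mu=\sum(\ell_j-n_j)\gamma_j^*$, orthogonality of characters gives, on a nonempty open set,
\begin{equation}\label{product}
\hat f(u)=\frac1N\sum_{\eta\in P^*/\Lambda}\prod_je^{-2\pi in_jv_j}\Psi_{m_j}(v_j),\qquad v_j=(u+\tau\xi+\eta,\gamma_j^*).
\end{equation}
At $u=0$, each $v_j$ lies in $\frac1N(\mathbb Z\tau+\mathbb Z)$.

Put $z=2\pi iv$ and
\[
\Theta(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-Q^ne^z)(1-Q^ne^{-z})}{(1-Q^n)^2}.
\]
Kronecker's identity \cite[\S3]{Za} reads
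\[
\sum_{l\in\mathbb Z}\frac{e^{lz}}{1-e^sQ^l}=-\frac{\Theta(z+s)}{\Theta(z)\Theta(s)}.
\]
The coefficient of $s^k$ in $\log(\Theta(s)/s)$ is a rational multiple of $E_k$ for even $k$, and is zero for odd $k$. Subtract the term $l=0$ from both sides and expand in $s$. The function $(x\partial_x)^{m-1}(1-x)^{-1}$ is a polynomial of degree $m$ in $(1-x)^{-1}$ without constant term. By induction, $\Psi_m$ is a polynomial over $\mathbb Q$, of weight at most $m$, in the $E_k$ and the functions $\Theta_k=\partial_z^k\log\Theta$, both counted with weight $k$. In particular \eqref{product} extends meromorphically.

Up to normalization and a multiple of $E_2z$, the function $\Theta_1$ is the Weierstrass zeta function. We use its classical expansion in Eisenstein series at division points. If $z_0\in\frac{2\pi i}N(\mathbb Z\tau+\mathbb Z)$, the coefficient of $\varepsilon^i$ in $\Theta_k(z_0+\varepsilon)$ is quasimodular of level $N$ and weight at most $k+i$, and it vanishes if $k+i<0$. For $N=1$ it lies in $\mathbb Q[E_2,E_4,E_6]$, because $\Theta_1(z+2\pi i\tau)=\Theta_1(z)-1$.

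Choose $u_0$ with every $(u_0,\gamma_j^*)\neq0$, and multiply these expansions in \eqref{product}. The exponentials contribute roots of unity, powers of $Q^{\pm1/N}$, and power series in $\varepsilon$ with rational coefficients. So the constant term has weight at most $\sum m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f$ of Lemma \ref{blocks} decays exponentially. So $\hat f$ is holomorphic near $u=0$, and $\hat f(0)=\ym(\Gamma)$. By Lemmas \ref{independent} and \ref{kron}, $f$ has a meromorphic sum, which must agree with $\hat f$ near $0$. Taking constant terms along one generic rational line gives \eqref{closed}. For $N$ take a common multiple of the finitely many indices allowed by Lemma \ref{independent}. In type $A$, a maximal independent set of roots is a basis of $P^*$, so $N=1$ and all coefficients are rational.

For the last assertion, let $\tau_0\in\mathbb Q$. The transformation law for a quasimodular form $f$ of weight at most $k$ gives
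\begin{equation}\label{cusp}
f(\tau)=\sum_{i=0}^kc_i(\tau-\tau_0)^{-i}+O\bigl(e^{-c/|\tau-\tau_0|}\bigr),\qquad c>0,
\end{equation}
as $\tau\to\tau_0$ nontangentially. Take $\tau_0=1/n$ and $Q=e^{2\pi i/n-\varepsilon}$. For large $n$ the functions $R_j$ are regular at $\tau_0$, so an expression \eqref{closed} of weight $k$ is $O(\varepsilon^{-k})$.

On the other hand, $\ym(\emptyset)=\sum_\lambda d_\lambda^{2-2g}$. For $l\geq1$, the quantity $\varepsilon^2Q^l(1-Q^l)^{-2}$ is bounded in absolute value by $l^{-2}$. It tends to $l^{-2}$ if $n$ divides $l$, and to $0$ otherwise. For large $n$ the denominator of \eqref{dim} is nonzero at $\tau_0$. By dominated convergence, $\varepsilon^{(2g-2)p}\ym(\emptyset)$ tends to a nonzero multiple of
\[
\sum_\mu\prod_{\alpha>0}(\mu,\alpha)^{2-2g}>0,
\]
where $\mu$ runs over the regular dominant weights with $n\mid(\mu,\alpha)$ for all $\alpha$. Hence $k\ge(2g-2)p$.
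\end{proof}

\section{Behavior at the unit circle}\label{limit}

A subscript on $\ym$ now records the value of $t$.

\begin{theorem}\label{boundary}
Let $\Gamma$ be a colored graph in $F$.
\begin{enumerate}
\item There is a function $H$, holomorphic near $\tau=0$, such that $H(0)=\ym_1(\Gamma)$ and $\ym_t(\Gamma)=H(\tau)+O(e^{-c/|\tau|})$ as $\tau\to0$ nontangentially. In particular, the asymptotic expansion at $t=1$ has positive radius of convergence.
\item On $0<|t|<1$, either $\ym_t(\Gamma)$ is a rational function, or it has the unit circle as a natural boundary.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{closed} and \eqref{cusp}, near a rational $\tau_0$ the measure differs by an exponentially small error from a function
\[
H(\tau)=\sum_{i=0}^\kappa r_i(t^{1/N})(\tau-\tau_0)^{-i}
\]
with the $r_i$ rational. This function is meromorphic at $\tau_0$.

Let $\tau_0=0$. By Lemma \ref{unitary}, \eqref{dominate} and dominated convergence, $\ym_t(\Gamma)\to\ym_1(\Gamma)$ as $t\to1$ along the real axis. So $H$ has no pole at $0$, and $H(0)=\ym_1(\Gamma)$.

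Now suppose that the measure continues meromorphically across an arc, and choose $\tau_0$ over that arc. The error is then meromorphic at $\tau_0$ and exponentially small, so it vanishes. Thus $H$ has period $2DN$. So do its coefficients $r_i(t^{1/N})$, and this forces $r_i=0$ for $i>0$. The measure is then rational in $t^{1/N}$ and single valued in $t$, hence rational in $t$.
\end{proof}

\begin{remark}
The approach to $t=1$ has to be restricted, even for the Kauffman bracket. The proof of Theorem \ref{main} shows that $\ym_t(\emptyset)$ is unbounded near $\tau=1/n$ for all large $n$.
\end{remark}

\section{Integrals over the character variety}

Let $\mathcal G$ be the compact simply connected group associated with $\g$. At $t=1$ a colored graph in $F'$ is a function on $\Hom(\pi_1F',\mathcal G)=\mathcal G^{2g}$, and $\ym_{F'}$ is the Haar integral. Since \eqref{series} converges absolutely, it is the limit of the heat kernel Yang-Mills integral as the area tends to zero. That limit is integration against the symplectic measure on the character variety of $F$ \cite{Fo,Se}, here normalized to have total mass $\sum_\lambda(\dim L_\lambda)^{2-2g}$.

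\begin{cor}
With this normalization, the integral of any product of Wilson loops over the $SU(n)$-character variety is a polynomial in $\pi^2$ with rational coefficients, of degree at most $\kappa/2$.
\end{cor}
\begin{proof}
Lift the loops to a colored link, and put $Q=e^{-s}$. Up to exponentially small errors,
\[
E_2=-\frac{4\pi^2}{s^2}+\frac{12}s,\qquad E_4=\frac{16\pi^4}{s^4},\qquad E_6=-\frac{64\pi^6}{s^6}.
\]
The coefficients $R_j(e^{-s/2D})$ are Laurent series in $s$ over $\mathbb Q$. By Theorem \ref{boundary}, the integral is the constant term of \eqref{closed} after these substitutions.
\end{proof}

We close with two examples. Suppose a simple closed curve $\beta$, colored by $V$, separates $F$ into pieces of genus $g_1$ and $g_2$. A state $(\lambda,\lambda')$ then has weight
\[
d_\lambda^{1-2g_1}d_{\lambda'}^{1-2g_2}\dim\Hom(V\otimes L_{\lambda'},L_\lambda).
\]
In both examples $V$ is the defining representation.

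Take $\g=\mathfrak{sl}_2$, $(g_1,g_2)=(1,2)$ and $|q|<1$, and let $[u]$ be the quantum integer. We have $[u-1]+[u+1]=[2][u]$, $[u-1][u+1]=[u]^2-1$ and $\sum_{u\ge1}1/([u][u+1])=q$. These give
\begin{align*}
\ym(\beta)&=\sum_{u\ge1}\Bigl(\frac1{[u][u+1]^3}+\frac1{[u]^3[u+1]}\Bigr)
=2q+[2]-[2]\sum_{u\ge1}\frac1{[u]^2}\\
&=3q+q^{-1}-(q+q^{-1})(q-q^{-1})^2\,\frac{1-E_2}{24}.
\end{align*}
The limit at $q=1$ is $4-\pi^2/3$. Up to the sign in the Kauffman bracket, this is the value tabulated in \cite{FK}.

Take $\g=\mathfrak{sl}_3$, $(g_1,g_2)=(1,1)$ and $t=1$. Let $a(m)=1/(m(m+1))$, with $a(0)=a(-1)=0$, and let $I(n)=\sum_{m\in\mathbb Z}a(m)a(m+n)$. Extending the sum over all Weyl chambers gives $\ym_1(\beta)=4\sum_{n\ge1}I(n)/n^2$. By partial fractions, $I(1)=\frac72-\frac{\pi^2}3$, and
\[
I(n)=\frac4{n^2}-\frac2{(n+1)^2}-\frac2{(n-1)^2}+\frac4{n^2-1}\qquad(n\ge2).
\]
So the integral of the trace of a separating curve over the $SU(3)$-character variety in genus two is
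\[
76-\frac{28}3\pi^2+\frac8{45}\pi^4.
\]

\end{document}
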